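# Large deviations for the largest eigenvalue of sub-Gaussian Wigner matrices by Gaussian comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cook, Ducatez and Guionnet proved a full large deviation principle for the largest eigenvalue of sub-Gaussian Wigner matrices by analyzing restricted spherical integrals. We give a short proof of their theorem, with the same rate function, and of their finite-$N$ approximation. Once the large coordinates of the top eigenvector are fixed, a Lindeberg argument with multiplicative errors replaces the rest of the matrix by a Gaussian one. What remains is Cramér's argument for a scalar sum and the upper tail of a spiked GOE matrix. The proof gives a more direct formula for the rate and removes two of the three original hypotheses. In particular, the large deviation principle holds for every bounded entry distribution.

## 1. Introduction

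### 1.1. Background

Let $\mu$ be a centered sub-Gaussian law of variance one, and let $(X_{ij})_{i\le j}$ be iid with law $\mu$. Let $H$ be the symmetric $N\times N$ matrix with entries
$$H_{ij}=\sqrt{2^{1_{i=j}}/N}\;X_{ij}.$$
Write $\lambda_1$ for its largest eigenvalue and $v_1$ for a corresponding unit eigenvector. For every such $\mu$, the spectral distribution converges to the semicircle law $\sigma$ and $\lambda_1\to2$. The probability of finding $\lambda_1$ near $x>2$, however, may depend on $\mu$ at leading exponential order.

*Gaussian entries.* When $\mu$ is the standard Gaussian law $\gamma$, the matrix $H$ belongs to the Gaussian Orthogonal Ensemble (GOE). Then $\lambda_1$ satisfies a large deviation principle (LDP) at speed $N$, with rate $\mathcal I^\gamma(x)=\frac12\int_2^x\sqrt{y^2-4}\,dy$ for $x\ge2$ and $+\infty$ otherwise [BDG]. Maïda [Ma] treated rank-one deformations of the GOE.

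*Heavier tails.* For stretched exponential entries, deviations come from a few large entries [BC, Au].

*Sub-Gaussian entries.* Guionnet and Husson [GH] introduced tilting by spherical integrals and obtained the rate $\mathcal I^\gamma$ when the Laplace transform of $\mu$ is dominated by that of $\gamma$. Augeri, Guionnet and Husson [AGH] treated other symmetric laws, for $x$ outside an intermediate range. The full LDP is due to Cook, Ducatez and Guionnet [CDG], who also showed that departure from $\mathcal I^\gamma$ comes with localization of $v_1$. We know of no other proof.

### 1.2. Our contributions

We reprove the finite-$N$ approximation and the full LDP of [CDG] (Theorems 2.5 and 2.9 there) under weaker hypotheses. We also recover the assertions on universality and eigenvectors in the informal theorem of their introduction.

**Theorem** (Informal, see Theorems 2.1–2.3). *Suppose $t^{-2}\log\int e^{tx}d\mu(x)$ has a limit as $|t|\to\infty$. Then $\lambda_1$ satisfies an LDP at speed $N$ with a good rate function $\mathcal I^\mu\le\mathcal I^\gamma$. The two rates agree near $2$, where $v_1$ is delocalized. Wherever they differ, $v_1$ has a localized component.*

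No result of [CDG], [AGH] or [GH] is used. We do not reprove the supplementary results of [CDG], such as the polynomial error rates or the refinement for monotone $\psi$.

### 1.3. Innovations of the proof

1. We compare probabilities of rare events for $H$ directly with those for a matrix that is Gaussian outside $o(N)$ rows and columns. This replaces the quenched and annealed analysis of spherical integrals.
2. In the partly Gaussian matrix, the remaining rows act through two scalars. Both bounds then follow by completing a square. We need no tilted measures on the sphere, no couplings of tilted matrices, and no separate treatment of fully localized eigenvectors.
3. The resulting rate is visibly strictly increasing. It therefore suffices to estimate $\mathbb P(\lambda_1\ge x)$, and the Markov chain argument of [CDG] is not needed.

Several ingredients come from earlier work. From [CDG] we take the union bound over the large coordinates of $v_1$ and the pigeonhole separation of scales. Blocks of coordinates of size $N^{-1/4}$ appear in [AGH, CDG].

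Lindeberg's method for soft maxima is classical; see [Ch]. Sawhney and Sellke [SS] combined it with a removal of localized coordinates to study typical free energies. Interpolation through mixtures of laws appears in [KY], and Kim [Ki] used a multiplicative Lindeberg principle along such a path for annealed complexity. Han [Ha] used Lindeberg replacement within a tilting argument for the spectral radius of iid matrices.

Lemma 5.2 is due to Maïda [Ma]; we include a short Kac–Rice proof in the style of [ABC]. A related Gaussian problem with an external field is studied in [FL, DZ2].

### 1.4. Structure of the paper

Section 2 states the results, Section 3 sketches the argument, and Section 4 fixes notation. In Section 5 we state the main estimates and deduce the theorems. The estimates are proved in Sections 6–10.

## 2. Main results

### 2.1. Model assumptions

Put $\Lambda(t)=\log\int e^{tx}d\mu(x)$ and $\psi(t)=\Lambda(t)/t^2$, with $\psi(0)=\frac12$. We always assume $\psi^{\sup}:=\sup\psi<\infty$. We use two further conditions:
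$$\Lambda''(t)=o(t^2)\quad\text{as }|t|\to\infty,\tag{VAR}$$
$$\psi(t)\to\psi^{\lim}\quad\text{as }|t|\to\infty.\tag{LIM}$$
Condition (LIM) implies (VAR); see Appendix A. Bounded laws satisfy (LIM) with $\psi^{\lim}=0$. Define
$$\psi^\star=\sup_\nu\iint\psi(ab)\,d\nu(a)\,d\nu(b),$$
where $\nu$ ranges over finitely supported probability measures on $\mathbb R\setminus\{0\}$. Then $\sup_{t\ge0}\psi(t)\le\psi^\star\le\psi^{\sup}$.

The finite-$N$ theorem of [CDG] assumes $\sup\Lambda''<\infty$, which implies (VAR). Their LDP assumes in addition (LIM) and $\sup_{t\ge0}\psi(t)=\psi^{\sup}$. In that case $\psi^\star=\psi^{\sup}$, and the formulas below are exactly theirs.

### 2.2. The finite-$N$ minimax formula

For $x\ge2$ let $g=g(x)\in(0,1]$ solve $x=g+1/g$. We recall that
$$V(x):=\int\log(x-\lambda)\,d\sigma(\lambda)=\frac{g^2}2-\log g,\qquad \mathcal I^\gamma(x)=\frac{x^2}4-\frac12-V(x)=\frac12\int_g^{1/g}\Big(x-s-\frac1s\Big)ds.\tag{2.1}$$
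For $\theta\ge0$ set $q=q_x(\theta)=(1-g/2\theta)_+^{1/2}$ and
$$J(x,\theta)=\begin{cases}\theta^2,&\theta\le g/2,\\ \theta x-\frac12V(x)-\frac12\log(2\theta)-\frac12,&\theta\ge g/2.\end{cases}$$
Let $\mathcal P_\beta(R)$ be the set of laws on $[-R,R]$ with second moment $\beta$, and let KL denote relative entropy. With $c_{ij}=2$ for $i\ne j$ and $c_{ii}=\sqrt2$, define
$$f_N(\theta,w)=\frac1N\log\mathbb Ee^{N\theta\langle w,Hw\rangle}=2\theta^2\sum_{i,j}w_i^2w_j^2\,\psi(c_{ij}\theta\sqrt Nw_iw_j),\tag{2.2}$$
$$\Phi_R(w,\beta)=\sup_{\nu\in\mathcal P_\beta(R)}\Big\{\int\sum_i\Lambda(2w_is)\,d\nu(s)-\mathrm{KL}(\nu|\gamma)\Big\},$$
$$\varphi_{N,R}(\theta,w)=f_N(\theta,w)+\theta^2(1-|w|^2)^2+\Phi_R(\theta w,1-|w|^2)-\tfrac12|w|^2.$$
Finally, let
$$\mathcal I_N(x,\rho)=\inf_z\,\sup_{\theta\ge0}\big\{J(x,\theta)-\varphi_{N,N^{1/5}}(\theta,qz)\big\},$$
where $|z|\le1-\rho$ and $z$ has at most $N^{3/4}$ nonzero coordinates.

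**Theorem 2.1.** *Assume (VAR). For fixed $x\ge2$ and $0<\rho\le1/(6x^2)$,*
$$\lim_{\delta\downarrow0}\limsup_{N\to\infty}\Big|\frac1N\log\mathbb P(|\lambda_1-x|\le\delta)+\mathcal I_N(x,\rho)\Big|=0.$$

The range of $\rho$ includes the choice $\rho=c_\mu x^{-4}$ of [CDG], with $c_\mu=\frac12$.

### 2.3. The full large deviation principle

For $w\in\ell^2$ and $\tilde\alpha\ge0$ with $\beta:=1-\tilde\alpha-|w|^2>0$, let
$$\tilde\varphi_R(\theta,w,\tilde\alpha)=\theta^2\big[\beta^2+2\beta\tilde\alpha+2\psi^\star\tilde\alpha^2+2\psi^{\lim}(|w|^4+2\tilde\alpha|w|^2)\big]+\Phi_R(\theta w,\beta)-\tfrac12(1-\beta).$$
Set
$$\tilde{\mathcal I}_{N,\xi}(x,\rho)=\inf_{\check z,\tilde\alpha}\,\sup_{\theta\ge0}\big\{J(x,\theta)-\tilde\varphi_{N^{1/5}}(\theta,q\check z,q^2\tilde\alpha)\big\},$$
where $\tilde\alpha\ge0$, $|\check z|^2+\tilde\alpha\le1-\rho$, and every nonzero coordinate of $\check z$ has modulus at least $\xi$.

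**Theorem 2.2.** *Assume (LIM). For $x\ge2$, $\varepsilon>0$ and $0<\rho\le1/(6x^2)$, the limit*
$$\mathcal I^\mu(x)=\lim_{N\to\infty}\tilde{\mathcal I}_{N,N^{-\varepsilon}}(x,\rho)$$
*exists and equals (2.5) below. In particular, it does not depend on $\varepsilon$ or $\rho$. It is continuous and strictly increasing on $[2,\infty)$. Extended by $+\infty$ on $(-\infty,2)$, it is a good rate function, and $\lambda_1$ satisfies the LDP with speed $N$ and rate $\mathcal I^\mu$.*

### 2.4. Universality and localization

Let $\operatorname{mass}(\xi)$ be the sum of the squares of those coordinates of $v_1$ that exceed $\xi$ in modulus.

**Theorem 2.3.** *Assume (LIM), and let $2<x<x'\le\infty$.*

*(a) We have $\mathcal I^\mu\le\mathcal I^\gamma$, with equality on $(-\infty,x_\mu]$ for some $x_\mu>2$. If $x<x_\mu$, then for all $\eta,\alpha>0$,*
$$\mathbb P\big(\operatorname{mass}(N^{-1/2+\eta})\ge\alpha\mid\lambda_1\in[x,x')\big)\to0.$$

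*(b) If $\psi^{\sup}>\frac12$, then $\mathcal I^\mu<\mathcal I^\gamma$ at all sufficiently large arguments.*

*(c) If $\mathcal I^\mu(x)<\mathcal I^\gamma(x)$, there is $\alpha>0$ such that for all $\eta>0$,*
$$\mathbb P\big(\operatorname{mass}(N^{-1/4-\eta})<\alpha\mid\lambda_1\in[x,x')\big)\to0.$$

*The convergence in (a) and (c) is exponentially fast in $N$.*

### 2.5. A direct formula for the rate

For $x\in\mathbb R$ and $m>0$, define
$$K(x,m)=\frac12\int_{1/m}^\infty\Big(x-s-\frac1s\Big)_+ds,\qquad K(x,0)=0.\tag{2.3}$$
This function is locally Lipschitz, nondecreasing in both variables, and convex in $x$. It vanishes for $x\le2$. For $x\ge2$, it vanishes when $m\le g$ and equals $\mathcal I^\gamma(x)$ when $m\ge1/g$.

A *profile* is a pair $\mathsf p=(f,Y)$ of the following kind:

- $f$ is a convex $C^1$ function on $[0,\infty)$ with $0\le f(t)\le2\psi^{\sup}t^2$;
- $Y$ is a centered random variable of variance one with $\Lambda_Y(s):=\log\mathbb Ee^{sY}\le\psi^{\sup}s^2$.

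Put $Y_R=Y1_{|Y|\le R}$. We always take $R\le\infty$ large enough, depending only on $\mu$, that $\mathbb EY_R^2\ge\frac12$. Define
$$L_R(\kappa)=\log\mathbb Ee^{\kappa Y_R^2},\qquad h(t,m)=tx-f(t)-L_R(tm),$$
$$\Gamma_R(x,m)=\sup_{t\ge0}h(t,m),\qquad\mathcal K_R(x,\mathsf p)=\inf_{m>0}\big\{K(x,m)+\Gamma_R(x,m)\big\}.\tag{2.4}$$

Two families of profiles occur. Below, the $X_i$ are iid with law $\mu$, and $G$ is an independent standard Gaussian.

- For a unit vector $z\in\mathbb R^N$, let $\mathsf p_{N,z}=\big(f_N(\cdot,z),\sum_iz_iX_i\big)$.
- For a finitely supported $z$ with $\tilde\alpha:=1-|z|^2\ge0$, let $\mathsf p_z$ consist of
$$f_z(t)=2t^2\big[\psi^{\lim}(1-\tilde\alpha^2)+\psi^\star\tilde\alpha^2\big]\quad\text{and}\quad Y=\sum_iz_iX_i+\sqrt{\tilde\alpha}\,G.$$

Our formula for the rate is
$$\mathcal I^\mu(x)=\inf_z\mathcal K_\infty(x,\mathsf p_z),\qquad x\ge2.\tag{2.5}$$
In the proofs we take (2.5) as the definition of $\mathcal I^\mu$.

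## 3. Proof ideas

Write a test vector as $yz+v$, where $z$ is a unit vector supported on a set $S$ of size $o(N)$ and $v$ has small coordinates. There are only $e^{o(N)}$ essentially different choices of $z$, so we may fix one.

The block of $H$ indexed by $S^c$ is tested only against vectors with small coordinates. We can therefore replace it by a Gaussian matrix $W$, changing probabilities by a factor $e^{o(N)}$. The quadratic form becomes
$$y^2a+2y\langle b,v\rangle+\langle v,Wv\rangle,\qquad a=\langle z,Hz\rangle,\quad b=(Hz)|_{S^c}.$$
Let $e=b/|b|$. Completing the square shows that this form exceeds $x$ on the unit sphere essentially when, for some $m>0$,
$$a+m|b|^2\ge x\qquad\text{and}\qquad\lambda_1(W+m^{-1}ee^{\mathsf T})\ge x.$$
By rotation invariance of $W$, these two events are independent. The first concerns a sum of independent variables and costs $\Gamma$. The second costs $K$. This gives (2.4).

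## 4. Notational conventions

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Constants may depend on $\mu$. An event is *negligible* if its probability is $e^{-\omega(N)}$, where $\omega(N)/N\to\infty$. For a subset $\mathsf U$ of the unit ball, put
$$\lambda_{\mathsf U}(M)=\sup_{u\in\mathsf U}\langle u,Mu\rangle.$$
For $S\subset[N]$, let $H^S$ be obtained from $H$ by replacing the $X_{ij}$ with $i,j\notin S$ by independent standard Gaussians. Call the resulting $S^c\times S^c$ block $W$.

We use Wigner's theorem, the convergence of the GOE norm to $2$, Gaussian concentration [AGZ], the Kac–Rice formula [AW], and the following two facts.

**(F1)** [Ve, §4.4] For $B\ge C$ we have $\mathbb P(\|H\|\ge B)\le4e^{-cB^2N}$, and likewise for $H^S$.

Thus $\|H\|,\|H^S\|\le\log\log N$ outside a negligible event. Outside that event, moving a test vector by $o(1/\log\log N)$ changes the quadratic form by $o(1)$.

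**(F2)** [HT, Theorem 1.3] If $X\in\mathbb R^d$ has independent $B$-sub-Gaussian coordinates and $F$ is convex and 1-Lipschitz, then for $t>0$,
$$\mathbb P\big(F(X)\le\operatorname{Med}F(X)-t\big)\le\exp\Big(-\frac{ct^2}{B^2\log(2+B^2d/t^2)}\Big).$$

For $x<2$, the function $\operatorname{tr}(H-x)_+$ is convex and $\sqrt2$-Lipschitz in $(X_{ij})_{i\le j}$. By Wigner's theorem its median is at least $c_xN$. It vanishes when $\lambda_1\le x$, so
$$\{\lambda_1\le x\}\text{ is negligible for each }x<2.\tag{4.1}$$

## 5. Proofs of the main results

We first collect the estimates proved in later sections.

**Lemma 5.1** (Gaussian comparison). *Fix $\delta>0$. Let $\mathsf U$ be a nonempty subset of the unit ball such that $|u_i|\le N^{-1/4}(\log N)^{-4}$ for all $u\in\mathsf U$ and $i\notin S$. Then, uniformly in $x$, $S$ and $\mathsf U$,*
$$\mathbb P(\lambda_{\mathsf U}(H)\ge x+\delta)\le e^{o(N)}\,\mathbb P(\lambda_{\mathsf U}(H^S)\ge x)+e^{-\omega(N)}.$$
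*The same holds with $H$ and $H^S$ exchanged.*

**Lemma 5.2** (Spiked GOE). *Let $|S|=o(N)$, let $e\in\mathbb R^{S^c}$ be a unit vector, and fix $x>2$. Uniformly for $m>0$ in bounded sets,*
$$\frac1N\log\mathbb P\big(\lambda_1(W+m^{-1}ee^{\mathsf T})\ge x\big)\to-K(x,m).$$

**Lemma 5.3** (Properties of $\mathcal K$). *The following hold uniformly in $\mathsf p$ and $R$.*

*(a) $\mathcal K_R(x,\mathsf p)$ is nonincreasing in $R$ and locally Lipschitz in $x$, and $\mathcal K_R(x,\mathsf p)/x$ is nondecreasing for $x>0$. For $x\ge2$ we have $0\le\mathcal K_R\le\mathcal I^\gamma$, and the infimum in (2.4) may be restricted to $m\le2x$.*

*(b) There is $x_\mu\in(2,\frac{13}6]$ such that $\Gamma_R(\frac74,\frac32)\ge\mathcal I^\gamma(x_\mu)$, and $\mathcal K_R=\mathcal I^\gamma$ on $[2,x_\mu]$.*

*(c) For $x\ge2$, $m>0$ and integers $T\ge1$,*
$$\mathcal K_R(x,\mathsf p)\le K(x,m)+\max_{t\in\{0,1/T,2/T,\dots,T\}}h(t,m)+O_x(1/T).$$

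For a set $\mathcal Z$ of unit vectors, let $\mathsf U(\mathcal Z,R,\alpha)$ consist of the vectors $yz+v$ with
$$z\in\mathcal Z,\qquad y^2+|v|^2\le1,\qquad y^2\ge\alpha,\qquad v|_{\operatorname{supp}z}=0,\qquad\|v\|_\infty\le R/\sqrt N.$$

**Proposition 5.4** (Upper bound). *Fix $x>2$. Let $\log N\le R\le N^{1/5}$, and suppose each $z\in\mathcal Z$ has at most $N/R^2$ nonzero coordinates. Uniformly in $R$ and $\mathcal Z$,*
$$\frac1N\log\mathbb P\big(\lambda_{\mathsf U(\mathcal Z,R,0)}(H)\ge x\big)\le-\inf_{z\in\mathcal Z}\mathcal K_{R\log N}(x,\mathsf p_{N,z})+o(1).\tag{5.1}$$
*If $x<x_\mu$ and $\alpha\in(0,1]$ is fixed, then*
$$\limsup_N\frac1N\log\mathbb P\big(\lambda_{\mathsf U(\mathcal Z,R,\alpha)}(H)\ge x\big)<-\mathcal I^\gamma(x).\tag{5.2}$$

**Proposition 5.5** (Lower bound). *Assume (VAR) and fix $x>2$. Uniformly over $\log N\le R\le N^{2/9}$ and unit vectors $z$ with at most $N^{3/4}$ nonzero coordinates,*
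$$\frac1N\log\mathbb P(\lambda_1\ge x)\ge-\mathcal K_R(x,\mathsf p_{N,z})-o(1).$$

**Proposition 5.6** (Limiting tail). *Under (LIM), $\frac1N\log\mathbb P(\lambda_1\ge x)\to-\mathcal I^\mu(x)$ for each $x>2$.*

It remains to connect $\mathcal K$ with the minimax formulas. For a profile $\mathsf p$ and $\alpha\in[0,1)$, write $\alpha'=q_x(\theta)^2\alpha$ and
$$D(\theta)=J(x,\theta)-f(\theta\alpha')-\theta^2(1-\alpha')^2+\frac{\alpha'}2-\sup_{\nu\in\mathcal P_{1-\alpha'}(R)}\Big\{\int\Lambda_Y(2\theta\sqrt{\alpha'}s)\,d\nu(s)-\mathrm{KL}(\nu|\gamma)\Big\}.$$
Let $\mathcal J_R(x,\alpha,\mathsf p)=\sup_{\theta\ge0}D(\theta)$, which is nonincreasing in $R$. Direct substitution gives
$$D(\theta)=\begin{cases}J(x,\theta)-\varphi_{N,R}(\theta,q\sqrt\alpha z)&\text{if }\mathsf p=\mathsf p_{N,z},\\ J(x,\theta)-\tilde\varphi_R\big(\theta,q\sqrt\alpha z,q^2\alpha(1-|z|^2)\big)&\text{if }\mathsf p=\mathsf p_z.\end{cases}\tag{5.3}$$
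In the second case, the Gaussian part of $Y$ produces the term $2\theta^2\beta\tilde\alpha$ of $\tilde\varphi_R$.

**Proposition 5.7** (Identification). *Fix $x\ge2$ and $\alpha_0\in[1-\frac1{3x^2},1)$. As $R\to\infty$, uniformly in $\mathsf p$,*
$$\mathcal K_{R\log R}(x,\mathsf p)-o(1)\le\inf_{0\le\alpha\le\alpha_0}\mathcal J_R(x,\alpha,\mathsf p)\le\mathcal K_{R/2}(x,\mathsf p)+o(1).$$

### 5.1. Proof of Theorem 2.1

Let $\mathcal Z$ be the set of unit vectors with at most $N^{3/4}$ nonzero coordinates, and put $\mathcal K_{N,R}(x)=\inf_{z\in\mathcal Z}\mathcal K_R(x,\mathsf p_{N,z})$.

Every unit vector lies in $\mathsf U(\mathcal Z,N^{1/8},0)$. Indeed, take for $yz$ its restriction to the coordinates exceeding $N^{-3/8}$ in modulus, or to any one coordinate if there are none. Propositions 5.4 and 5.5 and monotonicity in $R$ therefore give
$$\frac1N\log\mathbb P(\lambda_1\ge x)=-\mathcal K_{N,R}(x)+o(1)\qquad(x>2,\ N^{1/7}\le R\le N^{2/9}).\tag{5.4}$$
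Apply Proposition 5.7 with $R=N^{1/5}$ and $\alpha_0=(1-\rho)^2$. Both cutoffs $R/2$ and $R\log R$ are covered by (5.4), and all the quantities $\mathcal K$ vanish at $x=2$. Hence, by (5.3),
$$\mathcal I_N(x,\rho)=\mathcal K_{N,N^{1/5}}(x)+o(1)\qquad(x\ge2).$$

For $2<x<x'<\infty$, Lemma 5.3(a,b) gives
$$\mathcal K_{N,R}(x')-\mathcal K_{N,R}(x)\ge\frac{x'-x}x\,\mathcal I^\gamma(\min\{x,x_\mu\})>0.\tag{5.5}$$
Consequently,
$$\mathbb P(\lambda_1\in[x,x'))=(1-o(1))\,\mathbb P(\lambda_1\ge x).\tag{5.6}$$
For $x>2$ the theorem follows from (5.4), (5.6) and the uniform Lipschitz bound. For $x=2$, we have $\mathbb P(|\lambda_1-2|\le\delta)\to1$ by (4.1) and (5.4). ∎

### 5.2. Proof of Theorem 2.2

By Lemma 5.3 and the argument for (5.5), the function (2.5) is continuous and strictly increasing on $[2,\infty)$. It vanishes at $2$ and tends to infinity. Proposition 5.6, (5.6) and (4.1) give the local large deviation estimates at every $x\in\mathbb R$. With the exponential tightness from (F1) and (4.1), these imply the LDP [DZ1, Theorem 4.1.11 and Lemma 1.2.18].

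By (5.3), each competitor in $\tilde{\mathcal I}_{N,N^{-\varepsilon}}$ has value $\mathcal J_{N^{1/5}}(x,\alpha,\mathsf p_z)$ for some $\alpha\le1-\rho$ and some finitely supported $z$. Proposition 5.7 therefore gives $\liminf_N\tilde{\mathcal I}_{N,N^{-\varepsilon}}\ge\mathcal I^\mu(x)$.

Conversely, fix $z$ and $\alpha\le1-\rho$. The pair $(\sqrt\alpha z,\alpha(1-|z|^2))$ is a competitor for all large $N$. So, for each fixed $R$,
$$\limsup_N\tilde{\mathcal I}_{N,N^{-\varepsilon}}(x,\rho)\le\inf_{\alpha\le1-\rho}\mathcal J_R(x,\alpha,\mathsf p_z)\le\mathcal K_{R/2}(x,\mathsf p_z)+o_{R\to\infty}(1).$$
By monotone convergence and Lemma 5.3(c), the right side tends to $\mathcal K_\infty(x,\mathsf p_z)$ as $R\to\infty$. Take the infimum over $z$. ∎

### 5.3. Proof of Theorem 2.3

The conditioning event has probability $e^{-N\mathcal I^\mu(x)+o(N)}$ by (5.6).

(a) The assertions about the rate follow from Lemma 5.3. For the eigenvector we may assume $\eta\le\frac15$ and $\alpha\le1$. Let $\mathcal Z$ be the set of unit vectors with at most $N^{1-2\eta}$ nonzero coordinates. If $\operatorname{mass}(N^{-1/2+\eta})\ge\alpha$, then $v_1\in\mathsf U(\mathcal Z,N^\eta,\alpha)$. Apply (5.2).

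(b) Suppose $\psi(t)>\frac12$. Taking $\nu=(1-\epsilon)\delta_a+\epsilon\delta_{t/a}$ and letting $a\to0$ gives
$$\psi^\star\ge\tfrac12(1-\epsilon)^2+2\epsilon(1-\epsilon)\psi(t),$$
which exceeds $\frac12$ for small $\epsilon$. The choice $z=0$, $m=g$ gives $\mathcal I^\mu(x)\le x^2/(8\psi^\star)$, whereas $\mathcal I^\gamma(x)\sim x^2/4$.

(c) By (F1), choose $B$ with $\mathbb P(\|H\|>B)\le e^{-N\mathcal I^\gamma(x)}$ for large $N$. Let $\mathsf U=\{u:|u|\le1,\ \|u\|_\infty\le N^{-1/4-\eta}\}$. If $\|H\|\le B$, $\lambda_1\ge x$ and $\operatorname{mass}(N^{-1/4-\eta})<\alpha$, then truncating $v_1$ gives $\lambda_{\mathsf U}(H)\ge x-2B\sqrt\alpha$.

Apply Lemma 5.1 with $S=\emptyset$, then the bound $\lambda_1(W)\le\lambda_1(W+x^{-1}ee^{\mathsf T})$ and Lemma 5.2. For small $\alpha$, the event has probability at most $\exp(-N\mathcal I^\gamma(x-3B\sqrt\alpha)+o(N))$. Choose $\alpha$ so that $\mathcal I^\gamma(x-3B\sqrt\alpha)>\mathcal I^\mu(x)$. ∎

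## 6. Two Gaussian estimates

### 6.1. Proof of Lemma 5.1

Let $\mathsf U'\subset\mathsf U$ be a $1/N$-net of size at most $(3N)^N$. With $\beta=(\log N)^2$, set
$$Z(M)=\sum_{u\in\mathsf U'}\exp\big\{\beta N(\langle u,Mu\rangle-x-\delta/2)\big\},\qquad\Psi=\frac Z{1+Z}.$$
If $\lambda_{\mathsf U}(M)\ge x+\delta$ and $\|M\|\le\log\log N$, then $\Psi\ge\frac12$. If $\lambda_{\mathsf U}(M)<x$, then $\Psi\le(3N)^Ne^{-\beta N\delta/2}=e^{-\omega(N)}$. It therefore suffices to show
$$|\log\mathbb E\Psi(H)-\log\mathbb E\Psi(H^S)|=o(N).\tag{6.1}$$

For $i\le j$ outside $S$, the exponent in $Z$ is affine in $X_{ij}$, with slope $s_{ij}(u)=c_{ij}\beta\sqrt Nu_iu_j$. We have
$$|s_{ij}(u)|\le2(\log N)^{-6},\qquad\sum_{i\le j}s_{ij}(u)^2\le2\beta^2N.$$
Let $\langle\cdot\rangle$ denote the average over $\mathsf U'$ with weights proportional to the terms of $Z$. Put $\Xi_{ij}=\Psi\langle|s_{ij}|^3\rangle$. Then
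$$\sum_{i\le j}\Xi_{ij}\le4N(\log N)^{-2}\,\Psi.\tag{6.2}$$
Differentiating in $X_{ij}$ gives $Z^{(k)}=Z\langle s_{ij}^k\rangle$. By Hölder's inequality,
$$|\Psi'''|=\Big|\frac{Z'''}{(1+Z)^2}-\frac{6Z'Z''}{(1+Z)^3}+\frac{6(Z')^3}{(1+Z)^4}\Big|\le13\,\Xi_{ij}.$$
Moreover, changing $X_{ij}$ by $s$ multiplies $\Xi_{ij}$ by a factor between $e^{-2|s|}$ and $e^{2|s|}$.

For $p\in[0,1]$, let $\mathbb E_p$ be the expectation under which these $X_{ij}$ have law $\mu_p=p\mu+(1-p)\gamma$. Freeze all variables except $X_{ij}$ and Taylor expand at $X_{ij}=0$. The first two moments of $\mu$ and $\gamma$ agree, so
$$\Big|\int\Psi\,d(\mu-\gamma)\Big|\le C\,\Xi_{ij}\big|_{X_{ij}=0}\le Ce^2\int\Xi_{ij}\,d\mu_p.$$
The last step uses $\int e^{-2|s|}d\mu_p(s)\ge e^{-2}$. Summing over $i\le j$ and using (6.2), we obtain
$$\Big|\frac d{dp}\mathbb E_p\Psi\Big|\le C'N(\log N)^{-2}\,\mathbb E_p\Psi.$$
Integration in $p$ gives (6.1). ∎

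### 6.2. Proof of Lemma 5.2

The probability is monotone in $x$ and $m$, while $K$ is continuous and vanishes for $m\le g$. After rescaling, it is therefore enough to treat $S=\emptyset$ and fixed $m$. For the lower bound we may also assume $m\ge g$.

Put $\vartheta=1/m$ and $M=W+\vartheta ee^{\mathsf T}$. Let $\mathcal N$ count the eigenvalues of $M$ in $[x,B]$, where $B$ is a large constant. Since
$$N^{-1}\mathbb E\mathcal N\le\mathbb P(\lambda_1(M)\ge x)\le\mathbb E\mathcal N+\mathbb P(\lambda_1(M)>B),$$
it suffices by (F1) to estimate $\mathbb E\mathcal N$.

For a unit vector $v$, put $c=\langle v,e\rangle^2$ and $s=\vartheta(1-c)$. The Gaussian vector $Mv$ has density at $yv$ equal to
$$p_v(y)=\Big(\frac N{4\pi}\Big)^{\frac12}\Big(\frac N{2\pi}\Big)^{\frac{N-1}2}\exp\Big\{-\frac N4(y-\vartheta c)^2-\frac N2\vartheta^2c(1-c)\Big\}.$$
The compression of $M$ to $v^\perp$ is independent of $Mv$. It has the law of $W'+se'e'^{\mathsf T}$, where $W'$ is an $(N-1)$-dimensional principal submatrix of $W$ and $|e'|=1$. The Kac–Rice formula for the critical points of $\langle v,Mv\rangle$ on the sphere reads
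$$\mathbb E\mathcal N=\frac12\int_x^B\int_{\mathbb S^{N-1}}p_v(y)\Delta(y,s)\,dv\,dy,\qquad\Delta(y,s)=\mathbb E|\det(y-W'-se'e'^{\mathsf T})|.\tag{6.3}$$

We claim that $\Delta(y,s)\le e^{NV(y)+o(N)}$ uniformly for $y\in[x,B]$ and $0\le s\le\vartheta$, with a matching lower bound when $s\le1$.

For the upper bound, let $F(\lambda)=\log\max\{|y-\lambda|,x-2\}$. This function is $O_x(1)$-Lipschitz, and $\int F\,d\sigma=V(y)$. The spike moves the eigenvalues by a total of $s$, so it changes $\operatorname{tr}F$ by $O(1)$. Also, $\operatorname{tr}F(W')$ is an $O_x(1)$-Lipschitz function of standard Gaussians. Gaussian concentration and Wigner's theorem give
$$\log\mathbb Ee^{\operatorname{tr}F(W')}\le\mathbb E\operatorname{tr}F(W')+O(1)=NV(y)+o(N).$$

For the lower bound, with probability tending to one we have $\|W'\|<(2+x)/2$ and $\det(y-W')=e^{NV(y)+o(N)}$ uniformly in $y$. By rotation invariance, $\langle e',(x-W')^{-1}e'\rangle\to g<1$ in probability. The claim follows from
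$$\det(y-W'-se'e'^{\mathsf T})=\det(y-W')\big(1-s\langle e',(y-W')^{-1}e'\rangle\big).$$

The sphere has area $(2\pi\mathrm e/N)^{N/2}e^{o(N)}$, and $c$ has the Beta$(\frac12,\frac{N-1}2)$ law. Thus (6.3) is a Laplace integral in $(y,c)$. By (2.1), its exponent is
$$\frac12+V(y)-\frac{(y-\vartheta c)^2}4-\frac{\vartheta^2c(1-c)}2+\frac12\log(1-c)=-\mathcal I^\gamma(y)+\frac12\int_s^\vartheta\Big(y-\tau-\frac1\tau\Big)d\tau.$$
This is at most $-K(y,m)\le-K(x,m)$. When $m\ge g$, equality holds at $y=x$ and $s=\min\{g,\vartheta\}<1$. Laplace's method completes the proof. ∎

## 7. Large deviation upper bound

The following notation is used here and in Section 8. Given a unit vector $z$ with support $S$ and a cutoff $R'$, put
$$n=N-|S|,\qquad a=\langle z,Hz\rangle,\qquad b=(Hz)|_{S^c},\qquad\bar b_j=b_j1_{\sqrt N|b_j|\le R'}.$$
Write $\bar b=re$ with $r\ge0$ and $|e|=1$. The variables $\sqrt Nb_j$ are iid copies of the variable $Y$ of $\mathsf p_{N,z}$, and $a,b,W$ are independent. Hence
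$$\frac1N\log\mathbb Ee^{Nt(a+mr^2)}=f_N(t,z)+\frac nNL_{R'}(tm).\tag{7.1}$$

*Proof of Proposition 5.4.* Put $R'=R\log N$. Fix a small $\delta>0$ with $x':=x-3\delta>2$. Negligible events may be discarded, since $\mathcal K\le\mathcal I^\gamma$.

For each possible support, choose a $1/N$-net of the vectors in $\mathcal Z$ with that support. The union of these nets has size $\exp(O(NR^{-2}\log N))=e^{o(N)}$. By (F1), a union bound and Lemma 5.1, it suffices to bound, uniformly in $z\in\mathcal Z$, the probability that
$$\lambda_{\mathsf U(\{z\},R,\alpha)}(H^S)\ge x-2\delta\qquad\text{and}\qquad\|H^S\|\le\log\log N.$$
Here $\alpha=0$ for (5.1).

On this event, every admissible $v$ satisfies
$$|\langle b-\bar b,v\rangle|\le\|b-\bar b\|_1\|v\|_\infty\le|b|^2R/R'=o(1).$$
So some admissible pair $(y,v)$ satisfies
$$y^2(a-x')+2yr\langle e,v\rangle+\langle v,(W-x')v\rangle>0.$$
Since $2yr\langle e,v\rangle\le my^2r^2+\langle e,v\rangle^2/m$, we obtain
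$$y^2(a+mr^2-x')+\big\langle v,(W+m^{-1}ee^{\mathsf T}-x')v\big\rangle>0\qquad\text{for every }m>0.\tag{7.2}$$

Let $m_k=k\delta$ for $0\le k\le k_1=\lceil x/\delta\rceil$. For $k\ge1$ define
$$E_k=\{a+m_kr^2>x'\},\qquad F_k=\{\lambda_1(W+m_k^{-1}ee^{\mathsf T})>x'\},$$
and let $F_0$ be the sure event. By (7.2), $E_k\cup F_k$ occurs for every $k\ge1$. Considering the first $k$ for which $E_k$ occurs, we see that either $F_{k_1}$ or some $E_k\cap F_{k-1}$ occurs.

By rotation invariance, $F_{k-1}$ is independent of $(a,b)$. Chernoff's bound with (7.1), together with Lemma 5.2, gives
$$\frac1N\log\mathbb P(E_k\cap F_{k-1})\le-\Gamma_{R'}(x',m_k)-K(x',m_{k-1})+o(1)\le-\mathcal K_{R'}(x,\mathsf p_{N,z})+O_x(\delta)+o(1).$$
Also $\frac1N\log\mathbb P(F_{k_1})\le-\mathcal I^\gamma(x')+o(1)$. Letting $\delta\downarrow0$ proves (5.1).

For (5.2), use (7.2) with $m=\frac32$ and $y^2\ge\alpha$. Either $a+\frac32r^2\ge\frac74$, or $\lambda_1(W+\frac23ee^{\mathsf T})>x'+\alpha/4$. The first event has rate at least $\mathcal I^\gamma(x_\mu)>\mathcal I^\gamma(x)$ by Lemma 5.3(b). As $\delta\downarrow0$, the rate of the second tends to
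$$K(x+\alpha/4,\tfrac32)>K(x,\tfrac32)=\mathcal I^\gamma(x).\qquad∎$$

## 8. Large deviation lower bound

*Proof of Proposition 5.5.* Use the notation of Section 7 with $R'=R$. Fix $\delta\in(0,1)$ and put $x_k=x+k\delta$. Choose $m\le2x_3$ with
$$K(x_3,m)+\Gamma\le\mathcal K_R(x_3,\mathsf p_{N,z})+\delta,\qquad\text{where }\Gamma:=\Gamma_R(x_3,m).$$

*Step 1: the rows in $S$.* Put $m'=mN/n$, $U=a+m'r^2$ and $\phi(t)=\frac1N\log\mathbb Ee^{NtU}$. By (7.1) and convexity of $L_R$, we have $\phi(t)\ge f_N(t,z)+L_R(tm)$. Hence
$$tx_3-\phi(t)\le\Gamma\le\mathcal I^\gamma(x_3)+\delta\qquad(t\ge0).$$
With $T=(\mathcal I^\gamma(x_3)+\delta)/\delta$, this gives $\phi'(T)\ge\phi(T)/T\ge x_2$. Let $t\in[0,T]$ be the least number with $\phi'(t)\ge x_2$. Either $t=0$ or equality holds, so $t\phi'(t)=tx_2$.

Tilt $\mathbb P$ by the density $e^{N(tU-\phi(t))}$. The entries in $S\times S$ and the variables $b_j$ remain independent. Under the tilt, $U$ has mean $\phi'(t)$ and $r^2$ has mean at least $n/(2N)$. By (VAR),
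$$\operatorname{Var}a\le\frac2N\sup_{|s|\le2T\sqrt N}\Lambda''(s)=o(1),\qquad\operatorname{Var}r^2\le\frac{R^4}N=o(1).$$
So the event $\{|U-\phi'(t)|\le\delta,\ r\ge\frac12\}$ has tilted probability at least $\frac12$. On it, $U\ge x_1$ and the density is at most $e^{N(tx_3-\phi(t))}\le e^{N\Gamma}$. Therefore
$$\mathbb P\big(a+m'r^2\ge x_1,\ r\ge\tfrac12\big)\ge\tfrac12e^{-N\Gamma}.\tag{8.1}$$

*Step 2: the Gaussian block.* Condition on $(a,b)$ in this event, and let $M=W+ee^{\mathsf T}/m'$. By Lemma 5.2, $\lambda_1(M)\ge x_1$ with probability at least $e^{-NK(x_3,m)-o(N)}$.

Write the top eigenvector of $M$ as $v=ce+\sqrt{1-c^2}\,w$, with $c\ge0$ and $w\perp e$. The law of $M$ is invariant under orthogonal maps fixing $e$. So $w$ is uniform on the unit sphere of $e^\perp$ and independent of $\lambda_1(M)$. With probability at least $\frac13$, we have both $\langle b,w\rangle\ge0$ and $\|w\|_\infty\le\log N/\sqrt N$. Since $\langle b,e\rangle=r\ge\frac12$, in that case
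$$\langle b,v\rangle\ge cr,\qquad\|v\|_\infty\le3R/\sqrt N.$$
Take $u=yz+v$ with $y=c/(m'r)$. Then
$$\langle u,(H^S-x_1)u\rangle\ge-m'r^2y^2+2ycr-c^2/m'=0.$$

*Step 3: return to $H$.* Let $\mathsf U$ be the set of unit vectors whose coordinates outside $S$ are at most $3R/\sqrt N$ in modulus. It contains $u/|u|$. We have shown that
$$\mathbb P(\lambda_{\mathsf U}(H^S)\ge x_1)\ge\exp\big\{-N(\mathcal K_R(x_3,\mathsf p_{N,z})+\delta)-o(N)\big\}.$$
By Lemma 5.1, the same lower bound holds for $\mathbb P(\lambda_1\ge x)$. Let $\delta\downarrow0$ and use Lemma 5.3(a). ∎

## 9. Convergence of the rate

We prove Proposition 5.6. Suppose a unit vector $z=\check z+\tilde z$ is split into parts with disjoint supports. Suppose also that $\|\tilde z\|_\infty\to0$, and that $\sqrt N|z_iz_j|\to\infty$ uniformly over $i\in\operatorname{supp}\check z$ and $j\in\operatorname{supp}z$. Then (2.2) and (LIM) give, for fixed $t>0$,
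$$f_N(t,z)=2t^2\Big[\psi^{\lim}(1-|\tilde z|^4)+\sum_{i,j}\tilde z_i^2\tilde z_j^2\,\psi(2t\sqrt N\tilde z_i\tilde z_j)\Big]+o(1)\le f_{\check z}(t)+o(1).\tag{9.1}$$
The inequality follows by testing the definition of $\psi^\star$ on the measure proportional to $\sum_i\tilde z_i^2\delta_{\sqrt{2t}N^{1/4}\tilde z_i}$.

### 9.1. Upper bound

Put $\ell=\log N$ and $R_k=N^{1/10}\ell^{4k}$, for those $k\ge0$ with $R_k\le N^{1/5}$. Let $\mathcal Z_k$ be the set of unit vectors whose nonzero coordinates have modulus in
$$\big[R_k/\sqrt N,\ 1/(R_k\ell^2)\big]\cup\big[\ell/R_k,\ 1\big].$$
These vectors have at most $N/R_k^2$ nonzero coordinates.

The intervals $[1/(R_k\ell^3),\ell/R_k)$ are disjoint, and their number is of order $\ell/\log\ell$. Given a unit vector $u$, one of these intervals therefore carries squared mass $O(\log\ell/\ell)$. Delete the coordinates with modulus in that interval, and let $w$ be the part of the remainder exceeding $R_k/\sqrt N$ in modulus.

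If $|w|\ge1/\ell$, then $w/|w|\in\mathcal Z_k$. Otherwise delete $w$ too, and take a coordinate vector for $z$. In both cases $u$ is within $O(\sqrt{\log\ell/\ell})$ of $\mathsf U(\mathcal Z_k,R_k,0)$. By (F1), (5.1) and continuity of $\mathcal I^\mu$, it is enough to show that for fixed $x>2$,
$$\mathcal K_{R_k\ell}(x,\mathsf p_{N,z})\ge\mathcal I^\mu(x)-o(1)\qquad\text{uniformly in }k\text{ and }z\in\mathcal Z_k.\tag{9.2}$$

Let $\check z$ be the part of $z$ of modulus at least $\ell/R_k$, and $\tilde z$ the rest. Then (9.1) applies. Put $R'=R_k\ell$, and let $Y$ and $Y'$ be the variables of $\mathsf p_{N,z}$ and $\mathsf p_{\check z}$.

For $|s|=O(R')$ we have $\|s\tilde z\|_\infty=O(1/\ell)$. Expand $\Lambda$ at zero for the coordinates of $\tilde z$, and use that $\Lambda$ is nondecreasing along rays for those of $\check z$. This gives
$$\Lambda_Y(s)\le\Lambda_{Y'}\big(\sqrt{1+\epsilon_N}\,s\big)\qquad\text{for some }\epsilon_N\downarrow0.$$
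For bounded $\kappa\ge0$ and $|y|\le R'$,
$$\mathbb E\big[e^{\sqrt{2\kappa}Gy};\ |G|\le(1+\sqrt{2\kappa})R'\big]\ge e^{\kappa y^2}\,\mathbb P(|G|\le R').$$
Averaging over $y=Y$ and applying the bound on $\Lambda_Y$, we get
$$\mathbb Ee^{\kappa Y_{R'}^2}\le(1+o(1))\,\mathbb Ee^{(1+\epsilon_N)\kappa Y'^2}.$$

Together with (9.1), this compares the functions $h$ of the two profiles. For fixed $t$ and uniformly in $m\le2x$, the value $h(t,m)$ for $(\mathsf p_{N,z},R')$ is at least the value $h(t,(1+\epsilon_N)m)$ for $(\mathsf p_{\check z},\infty)$, up to $o(1)$. Lemma 5.3(c) and continuity of $K$ now give
$$\mathcal K_{R'}(x,\mathsf p_{N,z})\ge\mathcal K_\infty(x,\mathsf p_{\check z})-O_x(1/T)-o(1)$$
for every $T$. This proves (9.2).

### 9.2. Lower bound

Fix $m>0$ and a finitely supported $z$, with $\tilde\alpha=1-|z|^2\ge0$. Let $L_\infty$ and $\Gamma_\infty$ refer to $\mathsf p_z$. We construct unit vectors $z^N=z+\tilde z^N$, with $\|\tilde z^N\|_\infty\to0$ and at most $N^{3/4}$ nonzero coordinates, and a function $\underline f$ such that
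$$\liminf_Nf_N(t,z^N)\ge\underline f(t)\quad(t\ge0),\qquad\sup_{t\ge0}\{tx-\underline f(t)-L_\infty(tm)\}=\Gamma_\infty(x,m).\tag{9.3}$$

This suffices. By the central limit theorem, $\sum_iz_i^NX_i$ converges in law to the variable of $\mathsf p_z$. Fatou's lemma then gives $\liminf_NL_{N^{1/5}}(tm)\ge L_\infty(tm)$ for the profiles $\mathsf p_{N,z^N}$. By Lemma 5.3(c),
$$\limsup_N\mathcal K_{N^{1/5}}(x,\mathsf p_{N,z^N})\le K(x,m)+\Gamma_\infty(x,m).$$
We conclude by applying Proposition 5.5 and optimizing over $m$ and $z$.

If $\tilde\alpha=0$, take $z^N=z$ and $\underline f=f_z$. Otherwise $f_z$ is a positive multiple of $t^2$, so the supremum defining $\Gamma_\infty$ is attained at some $t_0\ge0$. Let $\underline f$ be the tangent line to $f_z$ at $t_0$. Since $tx-L_\infty(tm)$ is concave, the first-order condition at $t_0$ gives the second part of (9.3).

Suppose $t_0>0$. Given $\nu=\sum_lp_l\delta_{a_l}$, take for each $l$ a block of $\lfloor2t_0\tilde\alpha p_l\sqrt N/a_l^2\rfloor$ coordinates equal to $a_l(2t_0)^{-1/2}N^{-1/4}$. Place the blocks outside $\operatorname{supp}z$, and rescale the resulting vector to have squared norm $\tilde\alpha$. Let $\nu$ run sufficiently slowly through a maximizing sequence for $\psi^\star$. We obtain vectors $\tilde z^N$ with nonzero coordinates of modulus $N^{-1/4+o(1)}$. By (9.1),
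$$f_N(t_0,z^N)\to f_z(t_0),\qquad\limsup_Nf_N(t,z^N)\le f_z(t)\quad(t\ge0).$$
Convexity forces $\partial_tf_N(t_0,z^N)\to f_z'(t_0)$, which gives the first part of (9.3). If $t_0=0$, then $\underline f=0$, and the same construction with $1$ in place of $t_0$ works. ∎

## 10. Properties of the rate functions

### 10.1. Proof of Lemma 5.3

The function $L_R$ is convex and vanishes at zero. With Jensen's inequality, this gives
$$L_R(\kappa+\kappa')\ge L_R(\kappa)+\kappa'/2\qquad(\kappa,\kappa'\ge0).\tag{10.1}$$

(a) Monotonicity in $R$ is clear. For each $m$, the function $K(\cdot,m)+\Gamma_R(\cdot,m)$ is convex and vanishes at zero. Hence $\mathcal K_R(x,\mathsf p)/x$ is nondecreasing.

By (10.1), $\Gamma_R(x+\delta,m+2\delta)\le\Gamma_R(x,m)$. On bounded sets of $x$, the function $K$ is Lipschitz uniformly in $m$, so the Lipschitz bound follows. Also by (10.1), $\Gamma_R(x,2x)=0$. Since $K(x,m)=\mathcal I^\gamma(x)$ for $m\ge2x$, the remaining assertions follow.

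(b) Sub-Gaussianity gives $L_R(\kappa)\le\kappa+C\kappa^2$ for small $\kappa$. Thus $\Gamma_R(\frac74,\frac32)\ge c$ for some $c>0$ depending only on $\mu$. Choose $x_\mu\in(2,\frac{13}6]$ with $\mathcal I^\gamma(x_\mu)\le c$, and let $x\in[2,x_\mu]$. If $m\le\frac32$, then $\Gamma_R(x,m)\ge c\ge\mathcal I^\gamma(x)$. If $m\ge\frac32$, then $m\ge1/g$, so $K(x,m)=\mathcal I^\gamma(x)$.

(c) Put $\delta=\mathcal I^\gamma(x)/T$. If $h(T,m)\ge\delta T$, the claim follows from (a). Otherwise the concave function $h(t,m)-\delta t$ vanishes at $0$ and is negative on $[T,\infty)$. Hence
$$K(x,m)+\sup_{t\le T}h(t,m)\ge K(x-\delta,m)+\Gamma_R(x-\delta,m)\ge\mathcal K_R(x,\mathsf p)-O_x(1/T).$$
Since $f$ and $L_R$ are nondecreasing, restricting $t$ to the grid costs at most $x/T$. ∎

### 10.2. Proof of Proposition 5.7

The function $D$ is constant on $[0,g/2]$, so we take $\theta\ge g/2$. Put
$$t=\alpha(\theta-g/2),\qquad d=2(1-\alpha)(\theta-g/2).$$
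Then $\theta\alpha'=t$ and $2\theta(1-\alpha')=g+d$. By (2.1),
$$J(x,\theta)=(t+d/2)x+\frac{g^2}4+\frac12\log\frac g{2\theta}.$$
Substitute $\xi=\sqrt{2\theta}\,s$ in the definition of $D$. Writing Ent for differential entropy, we find
$$D(\theta)=tx-f(t)+\frac d{2g}-\frac{d^2}4-\sup_\xi\Big\{\mathbb E\Lambda_Y(\sqrt{2t}\,\xi)+\operatorname{Ent}(\xi)-\frac12\log(2\pi\mathrm eg)\Big\}.\tag{10.2}$$
The supremum is over random variables with $\mathbb E\xi^2=g+d$ and $|\xi|\le\sqrt{2\theta}R$.

*Lower bound.* Fix $\alpha\le\alpha_0$, and use the cutoff $R'=R\log R$ in $h$. Restrict $\theta$ to the bounded interval on which $0\le d\le1/g-g$. Define $m$ by $1/m=1/g-d$, so that $m$ runs from $g$ to $1/g$. The Gibbs inequality gives
$$\mathbb E\Lambda_Y(\sqrt{2t}\,\xi)+\operatorname{Ent}(\xi)-\frac{g+d}{2m}\le\log\mathbb E\int_{|s|\le\sqrt{2\theta}R}e^{\sqrt{2t}\,sY-s^2/2m}\,ds\le\frac12\log(2\pi m)+L_{R'}(tm)+o(1).$$
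For the last step, on $\{|Y|\le R'\}$ we integrate over all $s\in\mathbb R$. By Cauchy–Schwarz, the event $\{|Y|>R'\}$ contributes at most $e^{O(R^2)-cR'^2}=o(1)$. Substituting in (10.2) yields
$$D(\theta)\ge h(t,m)+\frac{gd}2+\frac{d^2}4+\frac12\log(1-gd)-o(1)=h(t,m)+K(x,m)-o(1).\tag{10.3}$$

Follow the curve $\theta\mapsto(t,m)$. It starts at $(0,g)$, where $\partial_th\ge x-g>0$. If $\partial_th$ vanishes somewhere on the curve, then $h(t,m)=\Gamma_{R'}(x,m)$ at that point, by concavity. Otherwise $\partial_th>0$ at the endpoint. There $h\ge0$ by concavity, and $K(x,m)=\mathcal I^\gamma(x)$. In either case, (10.3) gives $\sup_\theta D(\theta)\ge\mathcal K_{R'}(x,\mathsf p)-o(1)$.

*Upper bound.* Now use the cutoff $R'=R/2$. Let $G'$ be a standard Gaussian conditioned to $[-R/8,R/8]$ and rescaled to variance one. For large $R$ we have $|G'|\le R/4$, and $\operatorname{Ent}(G')=\frac12\log(2\pi\mathrm e)-o(1)$.

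Taking $\alpha=0$ and $\xi=\sqrt{g+d}\,G'$ in (10.2) gives
$$D(\theta)\le\frac12\int_g^{g+d}\Big(x-s-\frac1s\Big)ds+o(1)\le\mathcal I^\gamma(x)+o(1).$$
So we may assume $\mathcal K_{R'}(x,\mathsf p)<\mathcal I^\gamma(x)$. Near-minimizers $m$ in (2.4) then satisfy $m<1/g$, and we may take $m\ge g$. Increase such an $m$ slightly. By (10.1), $h(\cdot,m)$ now tends to $-\infty$, so it attains its maximum at some $t_0$. Since $\partial_th(0,m)\ge x-m>0$, we have $t_0>0$ and
$$x=f'(t_0)+mr^2,\qquad\text{where }r^2:=L_{R'}'(t_0m)\ge\tfrac12.$$

Let $P$ be the law of $Y$, and let $\tilde P$ be its tilt by $e^{t_0mY_{R'}^2}$. Then $\mathbb E_{\tilde P}Y_{R'}^2=r^2$, and
$$\Gamma_{R'}(x,m)=t_0f'(t_0)-f(t_0)+\mathrm{KL}(\tilde P|P).\tag{10.4}$$
Choose $\alpha$ by
$$\frac{1-\alpha}\alpha=\frac{m^2r^2}{1-gm}.$$
The right side is at least $g^2/2\ge1/(2x^2)$, so $\alpha\le\alpha_0$. With this choice, $2tm^2r^2=d(1-gm)$ for every $\theta$.

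Let $Y\sim\tilde P$ be independent of $G'$, and take
$$\xi=\sqrt{2t}\,mY_{R'}+\sqrt{g(1+md)}\,G'.$$
Then $\mathbb E\xi^2=g+d\le2\theta$ and $|\xi|\le\sqrt{2\theta}(\sqrt2R'+R/4)\le\sqrt{2\theta}R$, so $\xi$ is admissible. Apply the Gibbs inequality to the conditional law of $Y$ given $\xi$, with reference measure $P$. By the chain rule for entropy,
$$\begin{aligned}\mathbb E\Lambda_Y(\sqrt{2t}\,\xi)+\operatorname{Ent}(\xi)&\ge\sqrt{2t}\,\mathbb E[\xi Y]-\mathrm{KL}(\tilde P|P)+\operatorname{Ent}(\xi\mid Y)\\&=2tmr^2-\mathrm{KL}(\tilde P|P)+\tfrac12\log\big(2\pi\mathrm eg(1+md)\big)-o(1).\end{aligned}$$
Convexity of $f$ gives $tx-f(t)\le tmr^2+t_0f'(t_0)-f(t_0)$. Insert these two bounds in (10.2), and use (10.4) and $tmr^2=\frac d2(\frac1m-g)$. Uniformly in $\theta$, we obtain
$$D(\theta)\le\Gamma_{R'}(x,m)+\frac12\int_{1/m}^{1/m+d}\Big(x-s-\frac1s\Big)ds+o(1)\le\Gamma_{R'}(x,m)+K(x,m)+o(1).$$
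Since $m$ can be taken arbitrarily close to optimal, this completes the proof. ∎

## Appendix A. Condition (LIM) implies (VAR)

Let $X$ have law $e^{tx-\Lambda(t)}d\mu(x)$, and put $U=X/t-2\psi^{\lim}$. For fixed $\epsilon\in(0,1)$, as $|t|\to\infty$,
$$\log\mathbb Ee^{\pm\epsilon t^2U}=\Lambda((1\pm\epsilon)t)-\Lambda(t)\mp2\epsilon\psi^{\lim}t^2=(\psi^{\lim}\epsilon^2+o(1))\,t^2.$$
For large $|t|$, Chernoff's bound gives $\mathbb P(|U|\ge y)\le2e^{-\epsilon t^2y/2}$ whenever $y\ge2(\psi^{\lim}+1)\epsilon$. Hence
$$\Lambda''(t)/t^2\le\mathbb EU^2\le4(\psi^{\lim}+1)^2\epsilon^2+o(1).$$
Let $\epsilon\downarrow0$. ∎
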